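\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\col}{\operatorname{col}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{Reducts of Binary Homogeneous Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace*{-15mm}
\begin{abstract}
Let $\mathcal{M}$ be a countable structure that is homogeneous in a finite binary relational language, has no algebraicity and weakly eliminates imaginaries. We prove that only finitely many closed groups between $\Aut(\mathcal{M})$ and $\Sym(M)$ are connected, meaning that they have no proper open subgroup of finite index. If pairs have finite Ramsey degree in $\mathcal{M}$, we deduce that $\mathcal{M}$ has only finitely many reducts, as Thomas' conjecture predicts. The proof uses no classification and no assumption on how finite substructures amalgamate beyond these hypotheses. It applies to all primitive homogeneous digraphs, to the integer Urysohn spaces of finite diameter, and to free superpositions of generic graphs, digraphs, partial orders and linear orders.
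\end{abstract}

Thomas conjectured that a structure which is homogeneous in a finite relational language has finitely many reducts \cite{tho91,tho96}. Equivalently, its automorphism group should have finitely many closed supergroups.

Much of the evidence comes from listing the reducts of particular structures. This has been done for $(\mathbb{Q},<)$ \cite{cam76}, the random graph \cite{tho91}, the random hypergraphs \cite{tho96}, the random tournament \cite{ben97}, the generic partial order \cite{ppp+}, the random ordered graph \cite{bpp15}, the generic digraph \cite{aga16} and the Henson digraphs \cite{ak18}. The later papers use the canonical functions of Bodirsky, Pinsker and Tsankov \cite{bp11,bpt13}. These reduce each step of a classification to a finite case analysis, but they do not show that the classification terminates.

There are also theorems about whole classes. The one closest to ours is due to Simon \cite{sim18}. He classified the primitive $\aleph_0$-categorical structures of rank 1 that have polynomially many types over finite sets, and showed that each has finitely many reducts. Further classes, defined by slow orbit growth, are treated in \cite{bb18,bod20,bod25}. All these hypotheses exclude the independence property, and so exclude the random graph, the generic digraph and the generic partial order.

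This paper treats binary structures, with or without the independence property. We assume that there is no algebraicity and that imaginaries are weakly eliminated. Our main result is that \emph{a connected reduct is determined by its orbits on $k$-tuples}, where $k$ depends only on the number of orbits of the original structure on pairs. So there are finitely many connected reducts. It also follows that every proper reduct lies in a maximal closed subgroup of the symmetric group, which answers the last question of \cite{aga16} for these groups. None of this uses structural Ramsey theory.

To get from connected reducts to all reducts we need one more hypothesis, namely that pairs have finite Ramsey degree. This holds whenever there is an $\aleph_0$-categorical Ramsey expansion, and we know of no binary homogeneous structure for which it fails. We have not been able to remove it, nor to treat structures with algebraicity or with further imaginaries.

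The paper is arranged as follows. Section 1 fixes notation and introduces the structures. Section 2 defines a finite list of groups and states the main theorem. Sections 3 and 4 study how a single reduct responds when one edge of a finite configuration is changed. Section 5 completes the proof and gives examples. Section 6 contains a summary and some questions.

\section{Preliminaries}
\subsection{Notational Conventions}
Throughout, $\mathcal{M}$ is a countably infinite structure with domain $M$, homogeneous in a finite relational language whose symbols have arity at most two. We put $G=\Aut(\mathcal{M})$. The \emph{colour} $\col(x,y)$ of a pair is its $G$-orbit, and $t$ is the number of colours, including those of pairs $(x,x)$. By homogeneity, the $G$-orbit of any tuple is determined by the colours of its pairs.

Let $G\leq H\leq\Sym(M)$ and let $A\subset M$ be finite. Then $H_A$ is the pointwise stabiliser of $A$, and $\bar a\equiv^H_A\bar b$ means that some element of $H_A$ sends $\bar a$ to $\bar b$. If $A=\emptyset$ we call the tuples \emph{$H$-conjugate}. We often treat a tuple as the set of its entries, and write $A\cup c$ for $A\cup\{c\}$.

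Points $x,x'\notin A$ are \emph{twins over $A$} if $x\equiv^G_A x'$. This term always refers to $G$, and larger groups need not preserve it. We use two consequences of binarity without comment.
\begin{itemize}
\item Twins over $A$ that are also twins over $B$ are twins over $A\cup B$.
\item The points outside $A$ form at most $t^{|A|+1}$ classes of twins over $A$.
\end{itemize}

\subsection{Everywhere Primitive Structures}
\begin{Def}
$\mathcal{M}$ is \emph{everywhere primitive} if, for each finite $C\subset M$, every orbit of $G_C$ on $M\setminus C$ is infinite and $G_C$ acts primitively on it.
\end{Def}

The group $G$ itself may be intransitive. This is the form in which we use the hypotheses of the abstract. The implication is well known (compare \cite{jj23}), and we recall why it holds. No algebraicity means that the orbits above are infinite. Weak elimination of imaginaries means that every open subgroup $U\leq G$ contains $G_B$ for some finite set $B$ that $U$ stabilises setwise. Let $U\leq G_C$ be the stabiliser of a block containing two points $x\neq x'$. As $U$ contains $G_{C\cup x}$ and $G_{C\cup x'}$, we get $B\subseteq (C\cup x)\cap(C\cup x')=C$. Thus $U=G_C$.

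From now on $\mathcal{M}$ is everywhere primitive, except in Section 5.3. Since orbits are infinite, any finite set disjoint from $C$ can be moved off any given finite set by an element of $G_C$: move its points one at a time.

\begin{Def}
Let $\pi$ be the colour of a pair $(x,x')$ of distinct points. A \emph{$\pi$-sequence} is a sequence $x_1,x_2,\ldots$ with $\col(x_a,x_b)=\pi$ whenever $a<b$. We say that $\pi$ is \emph{close} (for $x$) if, for every finite $A\not\ni x$, there are arbitrarily long $\pi$-sequences of twins of $x$ over $A$.
\end{Def}

For example, non-adjacency is close in a Henson graph, and $<$ is close in $(\mathbb{Q},<)$. Reversing sequences shows that the converse of a close colour is close.

Let $B$ be finite, let $x\in B$ and let $\pi$ be close for $x$. To \emph{blow up} $x$ in $B$ is to replace it by a $\pi$-sequence of twins of $x$ over $B\setminus x$, called its \emph{block}. The block can have any length and, by homogeneity, can contain $x$ in any position. For a given length the result is unique up to $G$-conjugacy. If $x$ is a term of a $\pi$-sequence in $B$, then substituting its block gives a longer $\pi$-sequence.

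\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item Every point has a close colour.
\item Two twins over a finite set $C$ are joined by a chain of twins over $C$ in which each consecutive pair has a close colour.
\item Two $G$-conjugate tuples of distinct points are joined by a chain of $G$-conjugate tuples, in which consecutive tuples differ in one entry and the two differing entries have a close colour.
\item $G$ has no proper open subgroup of finite index.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $M\setminus x$ as an increasing union of finite sets $A_n$. By Ramsey's theorem, the twins of $x$ over $A_n$ include an infinite $\pi_n$-sequence for some colour $\pi_n$. Any colour that equals $\pi_n$ for infinitely many $n$ is close.

(ii) The pairs with a close colour form a $G_C$-invariant graph on the orbit in question. It has an edge by (i), so it is connected by primitivity.

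(iii) Let $\bar a=(a_1,\ldots,a_n)$, and let $U$ consist of those $g\in G$ for which $\bar a$ is joined to $g\bar a$ by such a chain. This is a subgroup, and by (ii) it contains $G_{\bar a\setminus a_j}$ for each $j$. Put $G^j=G_{\{a_{j+1},\ldots,a_n\}}$. Certainly $G^0\leq U$. Suppose $G^{j-1}\leq U$. By primitivity $G^{j-1}$ is maximal in $G^j$, and $U\cap G^j$ contains an element that moves $a_j$. So $G^j\leq U$. By induction $U=G^n=G$.

(iv) Let $U$ be open of finite index, and take a minimal finite $A$ with $G_A\leq U$. If $a\in A$, then $G_A$ is maximal and of infinite index in $G_{A\setminus a}$. This forces $G_{A\setminus a}\leq U$, against minimality. So $A=\emptyset$.
\end{proof}

\subsection{Reducts}
As $\mathcal{M}$ is $\aleph_0$-categorical, its first-order reducts, up to interdefinability, correspond to the closed groups $H$ with $G\leq H\leq\Sym(M)$. We use the word \emph{reduct} for these groups. A permutation belongs to a reduct $H$ if and only if it preserves every orbit of $H$ on finite tuples.

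A reduct is \emph{connected} if it has no proper open subgroup of finite index. We write $H^\circ$ for the intersection of the open subgroups of finite index in $H$. In Lascar's terminology \cite{las91}, this is the group of strong automorphisms.

\begin{Def}
\emph{Pairs have finite Ramsey degree} in $\mathcal{M}$ if there is $d$ with the following property. For every function $\gamma$ from $M^2$ to a finite set and every finite $A\subset M$, there is $g\in G$ such that $\gamma$ takes at most $d$ values on $(gA)^2$.
\end{Def}

If $\mathcal{M}$ has an $\aleph_0$-categorical Ramsey expansion, then this holds with $d$ the number of $2$-types of the expansion (see \cite{kpt05}). The question of whether finitely homogeneous structures have Ramsey expansions of this kind goes back to \cite{bpt13}, and is discussed in \cite{bhjn26}.

\section{Defining the Reducts}
For a reduct $H$, let $H^{(k)}$ be the group of all permutations that preserve each orbit of $H$ on $M^k$. It is a reduct containing $H$, with the same orbits on $M^k$. We call $L$ \emph{$k$-closed} if $L=L^{(k)}$. Such a group is determined by a partition of the set of $G$-orbits on $M^k$, and there are at most $t^{k^2}$ of these orbits. So the number of $k$-closed reducts is bounded in terms of $t$ and $k$.

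For a reduct $L$, let $N(L)$ be the closed subgroup generated by the conjugates $hGh^{-1}$ with $h\in L$. This is a reduct, and it is normal in $L$.

\begin{thm}\label{main}
Let $\mathcal{M}$ be an everywhere primitive binary homogeneous structure with $t$ colours. There is a number $k$, depending only on $t$, such that the following hold.
\begin{enumerate}[(i)]
\item For every reduct $H$ we have $H^\circ=N(H^{(k)})$. The connected reducts are exactly the groups $N(L)$ with $L$ a $k$-closed reduct. In particular, their number is finite and bounded in terms of $t$.
\item The only $k$-transitive reduct is $\Sym(M)$. Every other reduct is contained in a maximal closed subgroup of $\Sym(M)$, and only finitely many maximal closed subgroups contain $G$.
\item If pairs have finite Ramsey degree in $\mathcal{M}$, then $\mathcal{M}$ has finitely many reducts.
\end{enumerate}
\end{thm}

All three parts are short deductions from the next statement.

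\begin{thm}\label{key}
There is a number $k$, depending only on $t$, such that if $K\leq L$ are reducts with the same orbits on $M^k$, then $N(L)\leq K$.
\end{thm}

The idea of the proof is this. An element of $L$ may send a sequence of twins to a sequence of points that are no longer twins. We repair the damage using elements of $K$, one parameter at a time. Section 3 shows that $K$ and $L$ agree about which single edges can be changed. Section 4 shows that, once boundedly many parameters have been repaired, each remaining defect is an edge of this kind.

\section{Understanding the reducts}
In this section and the next, $H$ is a fixed reduct. None of the bounds depends on $H$.

\subsection{Walls}
\begin{Def}
A \emph{wall} is a triple $(x,x',c)$ of distinct points such that $\col(x,x')$ is close. A \emph{witness} for it is a finite set $A\not\ni c$ such that $x,x'$ are twins over $A$ and $x\not\equiv^H_{A\cup c}x'$. The wall is \emph{visible} (to $H$) if it has a witness, and \emph{invisible} otherwise.
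\end{Def}

Replacing $x$ by $x'$ in $A\cup\{x,c\}$ changes at most the colour of the pair $(x,c)$. The wall is visible if $H$ can detect this change for some $A$. For example, in the generic digraph, a wall that reverses an edge is invisible to the automorphism group of the underlying graph.

Visibility depends only on the $G$-orbit of the wall, and is symmetric in $x$ and $x'$. A visible wall has $\col(x,c)\neq\col(x',c)$. Any witness can be moved off a given finite set.

\begin{lem}\label{staircase}
Let $(x,x',c)$ be a wall with $\col(x,x')=\pi$ and $\col(x,c)\neq\col(x',c)$. Let $x,x'$ be twins over a finite set $A\not\ni c$.
\begin{enumerate}[(i)]
\item For each $p$ there are a $\pi$-sequence $x_1,\ldots,x_p$ and distinct further points $c_1,\ldots,c_p$ with
\[(x_a,c_b)\equiv^G_A(x,c)\ \text{ for } a\leq b,\qquad (x_a,c_b)\equiv^G_A(x',c)\ \text{ for } a>b.\]
We call this a \emph{staircase} over $A$.
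\item Suppose that $A$ is a witness. Let $x,x',y_2,\ldots,y_p$ be a $\pi$-sequence in which each $y_a$ is a twin of $x'$ over $c$. Then there is a witness $A'$, of the same size as $A$, over which all terms of the sequence are twins. It is a witness for every $(x,y_a,c)$ too.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Fix a $\pi$-sequence $x_1,\ldots,x_p$ of twins of $x$ over $A$. In $A\cup\{x,x',c\}$, blow up $x$ and $x'$ to blocks of lengths $b$ and $p-b$. Together the blocks form a $\pi$-sequence of twins of $x$ over $A$, which some $g\in G_A$ sends to $x_1,\ldots,x_p$. Put $c_b=gc$. The points $c_b$ are distinct because their colours to the $x_a$ differ.

(ii) Blow up $x'$ in $A\cup\{x,x',c\}$ to a block of length $p$, and send this block to $x',y_2,\ldots,y_p$ by an element of $G_{\{x,c\}}$. Let $A'$ be the image of $A$.
\end{proof}

Invisible walls can be removed from a sequence.

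\begin{lem}\label{slide}
Let $\pi$ be close, let $X$ be a finite $\pi$-sequence, and let $Y$ be an interval of $X$ that directly follows, or directly precedes, a term $x$. Let $A$ be finite and disjoint from $X$, and let $c\notin A\cup X$. Suppose that each $y\in Y$ is a twin of $x$ over $A$ and that each wall $(x,y,c)$ is invisible. Then there is $h\in H$, fixing $A\cup c\cup(X\setminus Y)$ pointwise, such that $hX$ is a $\pi$-sequence and each term of $hY$ is a twin of $x$ over $A\cup c$.
\end{lem}
\begin{proof}
By symmetry, assume that $Y$ follows $x$. We replace the terms of $Y$ in order. Let $y$ be the next term to be replaced, and let $u$ be its predecessor in the current sequence, so that $u$ is a twin of $x$ over $A\cup c$. Blow up $u$, in the union of $A\cup c$ with the current sequence, to a block $(u,u')$.

The points $u'$ and $y$ are twins over $A$ and over all other terms of the sequence. The wall $(u',y,c)$ is $G$-conjugate to $(x,y,c)$, so it is invisible. Hence some element of $H$ sends $y$ to $u'$ and fixes $A$, $c$ and all other terms. Let $h$ be the product of these elements.
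\end{proof}

\subsection{Witnesses can be taken small}
Put $w=2t^4$.

\begin{lem}\label{small}
Every visible wall has a witness of size at most $w$. Consequently, two reducts with the same orbits on $M^{w+2}$ have the same visible walls.
\end{lem}
\begin{proof}
Suppose that $(x,x',c)$ has a witness $A$, but none of size at most $w$. Put $\pi=\col(x,x')$, $i=\col(x,c)$ and $j=\col(x',c)$. By Lemma \ref{staircase} and Ramsey's theorem, there is a colour $\rho$ such that there are arbitrarily long staircases over $A$ in which $c_1,c_2,\ldots$ is a $\rho$-sequence.

Consider words in two letters $r$ and $s$. A \emph{realisation} of a word is a list of distinct points, with a \emph{row} for each $r$ and a \emph{column} for each $s$, such that:
\begin{itemize}
\item the rows form a $\pi$-sequence in $Gx$, and the columns form a $\rho$-sequence in $Gc$;
\item a row has colour $i$ to every later column and colour $j$ to every earlier column.
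\end{itemize}
The staircase $x_1,c_1,\ldots,x_p,c_p$ realises $(rs)^p$. So every word has a realisation, and it is unique up to $G$-conjugacy. Write $U\sim V$ if some element of $H$ sends a realisation of $U$ to one of $V$, taking the rows to the rows and the columns to the columns in order.

In a realisation of $UrsrV$, the three middle points form a wall conjugate to $(x,x',c)$, and its two rows are twins over the remaining points. Deleting one of these two rows leaves a realisation of $UrsV$ or of $UsrV$. Our assumption therefore gives $UrsV\sim UsrV$ whenever $|U|+|V|\leq w$. With $n=t^4+1$, it follows that $(rs)^n\sim r^ns^n$.

\textbf{Claim.} $UrsV\sim UsrV$ for all words $U$ and $V$.

\emph{Proof of Claim.} Take a realisation of $(rs)^q(rs)^n(rs)^q$ with $q$ very large, and let $P=(x_1,c_1,\ldots,x_n,c_n)$ be its middle part. Choose $h\in H$ sending $P$ to a realisation of $r^ns^n$. Classify the first $q$ row--column pairs by the twin classes of their images over $hP$. From one large class, select a realisation $\bar u$ of $U$. Then the images of the rows of $\bar u$ are twins over $hP$, and so are the images of its columns. Select a realisation $\bar v$ of $V$ from the last $q$ pairs in the same way.

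The colours from $hx_a$ to the points of $h\bar u\cup h\bar v$ are now determined by four of them. As $n>t^4$, there are $a<b$ such that $hx_a,hx_b$ are twins over $h\bar u\cup h\bar v$. They are also twins over $hc_a$, by the choice of $h$. So $x_a\equiv^H_{\bar u\cup\bar v\cup c_a}x_b$. The lists $(\bar u,x_a,c_a,\bar v)$ and $(\bar u,c_a,x_b,\bar v)$ realise $UrsV$ and $UsrV$, which proves the claim.

Now take a staircase over $A$ realising $(rs)^p$, with $p>t^{|A|+1}$. By the claim, some $h\in H$ sends it to a realisation of $r^ps^p$. There are $a<b$ such that $hx_a,hx_b$ are twins over $hA$, and they are twins over $hc_a$ as well. So $x_a\equiv^H_{A\cup c_a}x_b$. But $(x_a,x_b,c_a)\equiv^G_A(x,x',c)$, and $A$ is a witness. This is a contradiction.
\end{proof}

\subsection{Orbits that do not split}
\begin{Def}
Let $\Lambda$ be the $H$-orbit of a tuple $(x,c,\bar z)$ of distinct points. We say that $\Lambda$ \emph{splits} if there are a visible wall $(y,y',d)$ and a tuple $\bar z'$ such that $y,y'$ are twins over $\bar z'$, and both $(y,d,\bar z')$ and $(y',d,\bar z')$ lie in $\Lambda$.
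\end{Def}

Since there are only $t$ colours, splitting cannot be repeated indefinitely. To make this quantitative, put $s_0=0$ and $s_{j+1}=s_j+w+2t^{s_j+w+1}$.

\begin{lem}\label{unsplit}
Let $\lambda$ be an $H$-orbit of pairs of distinct points. There is a tuple $(x,c,\bar z)$ of distinct points, with $(x,c)\in\lambda$ and $|\bar z|\leq s_t$, whose $H$-orbit does not split.
\end{lem}
\begin{proof}
Suppose that all such orbits split. We prove the following for $j=t,t-1,\ldots,0$. The case $j=0$ produces $t+1$ different colours, which is absurd.

\textbf{Claim.} Let $(x,c)\in\lambda$, and let $Z$ be disjoint from $\{x,c\}$ with $|Z|\leq s_j$. There are a point $d$ and a set $Y$ of $t+1-j$ twins over $Z$ such that $(y,d)\equiv^H_Z(x,c)$ for all $y\in Y$, and the colours $\col(y,d)$ for $y\in Y$ are distinct.

For $j=t$, take $d=c$ and $Y=\{x\}$. Now let $j<t$ and assume the claim for $j+1$. Enumerate $Z$ as $\bar z$. The orbit of $(x,c,\bar z)$ splits, say by means of a wall $(y,y',e)$ and a tuple $\bar z'$. Choose a witness $W$ for this wall, disjoint from $\bar z'$ and of size at most $w$. Take a staircase for the wall over $\bar z'\cup W$, of length $p=t^{s_j+w+1}+1$. Apply an element of $H$ sending $\bar z'$ to $\bar z$, and let $B$ be the image of $\bar z'\cup W$. We obtain distinct points $u_1,\ldots,u_p,d_1,\ldots,d_p$ outside $B$ such that
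\begin{align}
(u_a,d_b)&\equiv^H_Z(x,c) &&\text{for all } a,b, \label{same}\\
(u_a,d_a)&\not\equiv^H_B(u_b,d_a) &&\text{for } a<b. \label{different}
\end{align}

For $a=1,\ldots,p$ in turn, do the following. Let $B_a$ consist of $B$ and the current points $u_b,d_b$ with $b\neq a$. Then $|B_a|\leq s_{j+1}$. Apply the claim for $j+1$ to $(u_a,d_a)$ and $B_a$, obtaining a point $d$ and a set $Y_a$. Replace $d_a$ by $d$, and replace $u_a$ by an element of $Y_a$. This replacement is effected by an element of $H_{B_a}$, so \eqref{same} and \eqref{different} remain true.

At the end, $Y_a$ is a set of $t-j$ twins over $B$ containing $u_a$. Its elements $v$ satisfy $(v,d_a)\equiv^H_B(u_a,d_a)$ and have distinct colours to $d_a$. By the choice of $p$, there are $a<b$ such that $u_a,u_b$ are twins over $B$. If $\col(u_b,d_a)=\col(v,d_a)$ for some $v\in Y_a$, then $u_b$ and $v$ are twins over $B\cup d_a$, contradicting \eqref{different}. So by \eqref{same}, the point $d_a$ and the set $Y_a\cup\{u_b\}$ satisfy the claim for $j$.
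\end{proof}

\section{There are no corners}
The next proposition is the main step. It says that if an element of $H$ creates no defect at a parameter $c^\circ$, then it creates no visible defect at a nearby parameter $c$. The constants are
\[
f(n,e)=(2t^{e+1})^n,\quad n^*=t^{s_t+1}+1,\quad \ell_1=f(n^*,n^*w),\quad \ell_0=f(\ell_1+1,w+1),\quad m=3t\ell_0+2.
\]

\begin{prop}\label{nocorner}
Let $\pi$ and $\rho$ be close colours. Let $X$ be a $\pi$-sequence of length $m$, let $\col(c^\circ,c)=\rho$, and suppose that all pairs in $X\times\{c,c^\circ\}$ have the same colour $i$. Let $h\in H$ be such that $hX$ is a $\pi$-sequence of twins over $hc^\circ$. Then the wall $(hx,hx',hc)$ is invisible for all distinct $x,x'\in X$.
\end{prop}

The proof applies elements of $H$ repeatedly. These can destroy the relation of being twins, so we first give a way of placing a configuration in which the twins that matter survive.

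\begin{lem}\label{select}
Let $\pi$ be close and let $Y=(y_1,\ldots,y_n)$ be a $\pi$-sequence. Let $D,E,E_1,\ldots,E_n$ be finite sets, disjoint from each other and from $Y$, with $\sum_a|E_a|\leq e$. Suppose that the terms of $Y$ are twins over $D$, and that $y_a,\ldots,y_n$ are twins over $E_a$ for each $a$. Let $X$ be a finite $\pi$-sequence of twins of $y_1$ over $D$, let $T\subseteq X$ have size at least $f(n,e)$, and let $h\in H$.

Then there are a subsequence $y_1',\ldots,y_n'$ of $T$ and sets $E',E_1',\ldots,E_n'$ such that:
\begin{enumerate}[(i)]
\item $(X,D,E',E_1',\ldots,E_n')$ is $G$-conjugate to the result of blowing up each $y_a$ in $(Y,D,E,E_1,\ldots,E_n)$, with $y_a'$ in the block of $y_a$;
\item $hy_a',\ldots,hy_n'$ are twins over $hE_a'$ for each $a$.
\end{enumerate}
\end{lem}
\begin{proof}
The blocks will be consecutive intervals of $X$, the $a$-th ending at $y_a'$ for $a<n$. We choose $E_a'$, a set $T_a\subseteq T$, and $y_a'$ by recursion on $a$.

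Suppose that the choices with index less than $a$ have been made. The points $y_a,\ldots,y_n$ are twins over $E_1\cup\dots\cup E_a$. So the $G$-orbit that (i) prescribes for $(X,D,E_1',\ldots,E_a')$ does not depend on how the remaining terms of $X$ are later divided into blocks. By homogeneity we can choose $E_a'$ accordingly.

Partition $T_{a-1}\setminus y_{a-1}'$ (or $T$, if $a=1$) according to the twin class of $hx$ over $hE_a'$. Let $T_a$ be a largest part and let $y_a'$ be its first term. There are at most $t^{e+1}$ parts, so $|T_a|\geq(2t^{e+1})^{n-a}$ and the recursion can continue. Since $y_a',\ldots,y_n'\in T_a$, (ii) holds. Finally, choose $E'$ by homogeneity so that (i) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nocorner}]
Suppose that one of the walls is visible. A \emph{grid} of length $\ell$ is a tuple $(x_0,\ldots,x_\ell,c,c^\circ)$ such that the $x_a$ form a $\pi$-sequence, $\col(c^\circ,c)=\rho$, and $\col(x_a,c)=\col(x_a,c^\circ)=i$ for all $a$. Grids of the same length are $G$-conjugate. A \emph{corner} of length $\ell$ is a tuple $(x_0,\ldots,x_\ell,c,c^\circ)$ which is $H$-conjugate to a grid and satisfies:
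\begin{itemize}
\item $x_0,\ldots,x_\ell$ is a $\pi$-sequence of twins over $c^\circ$;
\item $x_1,\ldots,x_\ell$ are twins over $c$;
\item the wall $(x_0,x_1,c)$ is visible.
\end{itemize}
The corner is \emph{normal} if $\col(x_0,c^\circ)=i$.

\medskip
\textbf{Claim 1.} After replacing $\pi$ by its converse if necessary, there is a corner of length $\ell_0$.

\emph{Proof of Claim 1.} Rename $hX,hc,hc^\circ$ as $X,c,c^\circ$. Let $(x,x',c)$ be visible, with $x$ before $x'$. Among the other $3t\ell_0$ terms of $X$, at least $3\ell_0$ have the same colour to $c$. So there is a set $Y$ of $\ell_0$ terms, all with the same colour to $c$, which lies before $x$, between $x$ and $x'$, or after $x'$. Discard all terms outside $Y\cup\{x,x'\}$. Put $(u,v)=(x,x')$ in the first two cases and $(u,v)=(x',x)$ in the third. Then $Y$ is an interval adjacent to $u$, and $v$ lies at one end of the sequence.

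If the walls $(u,y,c)$ with $y\in Y$ are visible, then $u$ and $Y$ give a corner, possibly in the reverse order. Otherwise they are all invisible. In that case apply Lemma \ref{slide} with $A=\{c^\circ\}$, to turn the terms of $Y$ into twins of $u$ over $\{c,c^\circ\}$ while fixing $u,v,c,c^\circ$. Now $v$ and the new $Y$ give a corner, again possibly in the reverse order.

\medskip
\textbf{Claim 2.} There is a normal corner of length $\ell_1$.

\emph{Proof of Claim 2.} Let $(X,c,c^\circ)$ be a corner of length $\ell_0$, with $X=(x_0,\ldots,x_{\ell_0})$, and let $h\in H$ send it to a grid. By Lemmas \ref{small} and \ref{staircase}(ii), the wall $(x_0,x_1,c)$ has a witness $W\not\ni c^\circ$, of size at most $w$, over which all terms of $X$ are twins. Apply Lemma \ref{select} to $Y=(x_0,\ldots,x_{\ell_1})$, with $T=X$, $D=\{c^\circ\}$, $E_1=W$, $E_2=\{c\}$, and the other sets empty. We obtain a subsequence $Y'$ of $X$, a set $W'$ and a point $c'$ such that $(Y',c',c^\circ,W')$ is $G$-conjugate to $(Y,c,c^\circ,W)$.

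The tuple $(hY',hc',hc^\circ)$ is $H$-conjugate to a grid. By the choice of $h$, the sequence $hY'$ is a $\pi$-sequence whose terms have colour $i$ to $hc^\circ$. By Lemma \ref{select}(ii), all its terms are twins over $hW'$, and all but the first are twins over $hc'$. So $hW'$ is a witness for the required wall, and we have a normal corner.

\medskip
Apply Lemma \ref{unsplit} to the $H$-orbit of the pairs of colour $i$, and let $\Lambda$ be the resulting orbit that does not split. A \emph{ladder} of height $n$ consists of a $\pi$-sequence $y_1,\ldots,y_n$, distinct points $d_0,\ldots,d_{n-1}$, a tuple $\bar z$ and sets $W_1,\ldots,W_{n-1}$, all disjoint from one another, such that:
\begin{enumerate}[(L1)]
\item $\col(y_a,d_0)=i$ for all $a$;
\item $(y_a,d_b,\bar z)\in\Lambda$ for all $a$ and $b$;
\item for $1\leq a<n$, we have $|W_a|\leq w$, and $W_a$ is a witness for $(y_a,y_b,d_a)$ for every $b>a$.
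\end{enumerate}
Note that (L3) makes $y_a,\ldots,y_n$ twins over $W_a$.

\medskip
\textbf{Claim 3.} There is a ladder of height $n^*$.

\emph{Proof of Claim 3.} Some member of $\Lambda$ begins with a pair of colour $i$, and this is a ladder of height 1. Suppose that we have a ladder of height $n<n^*$. Blow up $d_0$ in the whole ladder to a pair $(d_0,c)$ of colour $\rho$. Then $\col(y_a,c)=i$ and $(y_a,c,\bar z)\in\Lambda$ for all $a$.

Let $X=(x_0,\ldots,x_{\ell_1})$ be a $\pi$-sequence of twins of $y_1$ over $D=\{c,d_0\}$. Then $(X,c,d_0)$ is a grid, so by Claim 2 some $h\in H$ sends it to a normal corner. Apply Lemma \ref{select} with
\[T=X\setminus x_0,\qquad E_a=W_a\ (a<n),\qquad E_n=\emptyset,\qquad E=\{d_1,\ldots,d_{n-1}\}\cup\bar z.\]
Denote the resulting copies by $y_a'$, $W_a'$, $d_b'$ and $\bar z'$. The new ladder consists of the sequence, points, tuple and sets
\[
hx_0,hy_1',\ldots,hy_n';\qquad hd_0,hc,hd_1',\ldots,hd_{n-1}';\qquad h\bar z';\qquad W,hW_1',\ldots,hW_{n-1}',
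\]
where $W$ is chosen below.

As the corner is normal, the new sequence is a $\pi$-sequence and (L1) holds. By Lemma \ref{select}(i), the tuple $(x,d,\bar z')$ lies in $\Lambda$ for each $x\in X$ and each $d\in\{d_0,c,d_1',\ldots,d_{n-1}'\}$. Since $\Lambda$ is an $H$-orbit, (L2) follows.

For $a<b$, Lemma \ref{select}(i) also shows that $y_a'$ and $y_b'$ are not $H$-equivalent over $W_a'\cup d_a'$, and this persists when we apply $h$. Their images are twins over $hW_a'$ by Lemma \ref{select}(ii). So the sets $hW_a'$ satisfy (L3). Lastly, the wall $(hx_0,hy_1',hc)$ is visible, and $hy_1',\ldots,hy_n'$ are twins over $hc$. Lemmas \ref{small} and \ref{staircase}(ii) provide a set $W$ satisfying (L3) for these walls, and we move it off the rest of the ladder. This proves the claim.

\medskip
Take a ladder of height $n^*$. Since $|\bar z|\leq s_t$, there are $a<b$ such that $y_a,y_b$ are twins over $\bar z$. The wall $(y_a,y_b,d_a)$ is visible by (L3), so $\Lambda$ splits by (L2). This contradicts the choice of $\Lambda$.
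\end{proof}

\section{Counting the reducts}
From now on $k=m+t$. Note that $k\geq w+2$.

\subsection{Reducts with the same orbits on $k$-tuples}
\begin{proof}[Proof of Theorem \ref{key}]
Let $K\leq L$ have the same orbits on $M^k$, and hence on shorter tuples. By Lemma \ref{small}, they have the same visible walls. Fix $h\in L$.

\textbf{Claim.} If $x,x'$ are twins over a finite set $C$ and $\pi=\col(x,x')$ is close, then $hx\equiv^K_{hC}hx'$.

\emph{Proof of Claim.} Blow up $x'$ to obtain a $\pi$-sequence $X$ of $m$ twins over $C$ that begins with $x,x'$. Let $P$ be the set of points over which all terms of $X$ are twins. It contains $C$. The $G_X$-orbit of a point of $P$ is determined by its colour to $x$. So we can choose a set $A_0\subset P$, of size at most $t$, that meets every $G_X$-orbit in $P$.

By Lemma \ref{basic}(ii), there are finite sets $A_0\subset A_1\subset\dots\subset A_p\subset P$ with $C\subseteq A_p$ and with the following property. Each $A_{j+1}$ is $A_j\cup c$ for a point $c$ which is a twin over $X$ of some $c^\circ\in A_j$, where $\col(c^\circ,c)$ is close. We show by induction on $j$ that
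\begin{quote}
there is $g\in K$ such that $ghX$ is a $\pi$-sequence of twins over $ghA_j$.
\end{quote}

For $j=0$ we have $|X\cup A_0|\leq k$, so we can choose $g\in K$ such that $gh$ fixes $X\cup A_0$ pointwise. Suppose that $g$ works for $j$, and let $c,c^\circ$ be as above. Since $gh\in L$, Proposition \ref{nocorner} applies with $H=L$. It shows that each wall $(ghx,ghy,ghc)$, for $y\in X\setminus x$, is invisible to $L$. So these walls are invisible to $K$. Lemma \ref{slide}, with $H=K$ and $A=ghA_j$, now gives $g'\in K$ such that $g'g$ works for $j+1$.

For $j=p$, we find that $ghx$ and $ghx'$ are twins over $ghC$. As $g\in K$ and $G\leq K$, the claim follows.

By the claim and Lemma \ref{basic}(iii), $h$ maps each $G$-orbit of tuples into a single $K$-orbit. Hence, for $g\in G$, the permutation $hgh^{-1}$ preserves every $K$-orbit, and so lies in $K$. Since $h\in L$ was arbitrary and $K$ is closed, $N(L)\leq K$.
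\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be a reduct, and put $L=H^{(k)}$ and $N=N(L)$. By Theorem \ref{key}, we have $N\leq H\leq L$.

(i) By Lemma \ref{basic}(iv), an open subgroup of finite index in $H$ contains every $L$-conjugate of $G$, and therefore contains $N$. The same argument shows that $N$ is connected. As $N$ is normal in $L$, the group $H$ permutes the finitely many $N$-orbits on $M^n$. The kernel $H_n$ of this action is open and of finite index in $H$, and $\bigcap_nH_n=N$ because $N$ is closed. So $H^\circ=N$. The remaining assertions follow, since a connected reduct equals its own $H^\circ$.

(ii) If $H$ is $k$-transitive, then $L=\Sym(M)$. By (i), applied to $\Sym(M)$, we have $N=\Sym(M)^\circ$. This is $\Sym(M)$, by Lemma \ref{basic}(iv) applied to a pure set. So $H=\Sym(M)$. It follows that every proper reduct is contained in a proper $k$-closed reduct. There are finitely many of these, and the maximal ones are exactly the maximal closed subgroups containing $G$.

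(iii) There are finitely many possibilities for $L$, so it suffices to show that $N$ has finite index in $L$. The argument is a version of the counting of behaviours of canonical functions in \cite{bp11,bpt13}. Let $d$ bound the Ramsey degree of pairs, and let $h_1,\ldots,h_p\in L$ with $p>t^d$. Define
\[\gamma(x,y)=\bigl(\col(h_1x,h_1y),\ldots,\col(h_px,h_py)\bigr).\]
Given a finite tuple $\bar a$, choose $g\in G$ such that $\gamma$ takes at most $d$ values on pairs from $g\bar a$. Each index $j\leq p$ determines a function from these values to the set of colours, namely projection to the $j$-th coordinate. Two indices $j\neq j'$ determine the same function. Then $h_jg\bar a$ and $h_{j'}g\bar a$ are $G$-conjugate. Since $h_jgh_j^{-1}$ and $h_{j'}gh_{j'}^{-1}$ lie in $N$, the tuples $h_j\bar a$ and $h_{j'}\bar a$ are $N$-conjugate.

Let $\bar a$ run through the initial segments of an enumeration of $M$. One pair $j\neq j'$ works for infinitely many of them, and hence for all. As $N$ is closed, $h_{j'}h_j^{-1}\in N$. Therefore $[L:N]\leq t^d$.
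\end{proof}

\subsection{Examples}
Close colours and blow-ups make sense in any binary homogeneous structure. They give a convenient test for our hypothesis.

\begin{lem}\label{test}
Let $\mathcal{M}$ be binary homogeneous. Suppose that each point $x$ has a close colour $\pi$ such that, for every finite $C\not\ni x$, the pairs of colour $\pi$ form a connected graph on the twins of $x$ over $C$. Then $\mathcal{M}$ is everywhere primitive.
\end{lem}
\begin{proof}
The orbits are infinite because close colours exist. Suppose that a $G_C$-invariant equivalence relation on an orbit relates two points $y\neq y'$. Blow up $y'$ in $C\cup\{y,y'\}$ to a pair $(y',y'')$ of colour $\pi$. Then $y''$ is related to $y$, and hence to $y'$. All pairs of colour $\pi$ in the orbit are $G_C$-conjugate, so the relation has only one class.
\end{proof}

\begin{cor}\label{examples}
Each of the following structures has finitely many reducts.
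\begin{enumerate}[(i)]
\item Any free superposition of finitely many structures from this list: Fra\"iss\'e limits of free amalgamation classes in finite binary languages, $(\mathbb{Q},<)$, the generic partial order, the random tournament, and the generic digraphs with no independent set of size $n$.
\item For each $\delta\geq1$, the countable universal homogeneous metric space with distances $0,1,\ldots,\delta$.
\item Every countably infinite primitive homogeneous digraph.
\end{enumerate}
\end{cor}
\begin{proof}
(i) For free amalgamation classes, let $\pi$ be the colour of two unrelated points in the same orbit. For the orders let it be $<$, and for the other digraphs let it be the edge relation. In each case $\pi$ is close, and any twins $x,x'$ over $C$ have a further twin $y$ with $\col(x,y)=\col(x',y)=\pi$. Both properties pass to free superpositions, so Lemma \ref{test} applies. Each structure in the list has an ordered Ramsey expansion with strong amalgamation in a finite relational language \cite{nr77,ptw85,jlnw14,hn19}. A free superposition of such expansions is again Ramsey \cite{bod14}. So pairs have finite Ramsey degree.

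(ii) Distance 1 is a close colour. Let $x,x'$ be twins over $C$ at distance $r\geq2$. Then $r\leq2\,\mathrm{dist}(x,c)$ for all $c\in C$. So the triangle inequalities allow a further twin at distance $1$ from $x$ and $r-1$ from $x'$. By induction on $r$, Lemma \ref{test} applies. The expansion by a generic linear order is Ramsey \cite{hn19}.

(iii) By Cherlin's classification \cite{che98}, such a digraph either appears in the list in (i) or is one of $S(2)$, $S(3)$ and $\mathcal{P}(3)$. The first two are reducts of $(\mathbb{Q},<)$ with a generic partition into two or three parts. The last is a reduct of the generic partial order with a generic partition into three parts. These expansions are covered by (i).
\end{proof}

This recovers the finiteness, though not the explicit lists, in the classifications of binary structures cited in the introduction. We know of no earlier proof for the metric spaces with $\delta\geq3$, for $\mathcal{P}(3)$, or for the superposition of two generic partial orders.

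\section{Summary and Open Questions}
The proof of Theorem \ref{main} has three parts. First, the visibility of a wall is decided by tuples of bounded length (Lemma \ref{small}). Second, a corner could be stacked into a ladder, which would split every orbit over a bounded set and so produce more than $t$ colours (Lemma \ref{unsplit} and Proposition \ref{nocorner}). Third, primitivity lets us reach any parameter from a bounded set of parameters by small steps, and at each step we remove invisible walls (Theorem \ref{key}). Sections 3 and 4 use only binarity and the absence of algebraicity. The Ramsey degree enters only in bounding the index of $N(L)$ in $L$.

The following questions mark the limits of the argument.
\begin{itemize}
\item Does $H^\circ$ have finite index in $H$ for every reduct $H$ of an everywhere primitive binary homogeneous structure? By Theorem \ref{main}(i), a positive answer would remove the Ramsey hypothesis from Theorem \ref{main}(iii).
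\item Does Theorem \ref{key} hold for all binary homogeneous structures? In the presence of a definable equivalence relation with infinitely many infinite classes, tuples can no longer be connected by moving one point at a time.
\item Does it hold for everywhere primitive structures that are homogeneous in a finite language of higher arity?
\item Our value of $k$ is at least a tower of exponentials of height $t$. How slowly can $k$ grow?
\end{itemize}

\end{document}
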